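\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[]{On the anisotropic isoperimetric problem with log-convex density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem in $\R^n$ for the anisotropic perimeter associated with a convex body $K$, when volume and perimeter carry densities depending on the gauge $\|x\|$ of $K$. If $K$ is the Euclidean ball, Chambers' theorem says that centred balls are optimal for every radial log-convex density. We show that this fails for some smooth norms in every dimension $n\geq 3$, and we find what takes its place. If $K$ has barycentre at the origin and the logarithm of the density is a convex non-decreasing function of $\|x\|^p$, with $p\geq 30\sqrt{n\log n}$, then the dilates of $K$ are isoperimetric for all volumes. The order $\sqrt{n\log n}$ is sharp.
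\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and let $K\subseteq\R^n$ be a convex body with the origin in its interior. We denote by $\|x\|=\inf\{t>0:\, x\in tK\}$ its gauge and by $\Phi(\nu)=\max_{y\in K}y\cdot\nu$ its support function. Given two functions $f,\,g:[0,\infty)\to(0,\infty)$, we put $h(x,\nu)=g(\|x\|)\Phi(\nu)$, and we assign to a Borel set $E\subseteq\R^n$ the volume and the perimeter
\begin{align*}
|E|_f:=\int_E f(\|x\|)\,dx\,, && P_h(E):=\int_{\partial^*E}g(\|x\|)\,\Phi(\nu(x))\,d\H^{n-1}(x)\,.
\end{align*}
Here $\nu$ is the outer normal on the reduced boundary $\partial^*E$, and $P_h(E)=\infty$ if $E$ does not have locally finite perimeter, see~\cite{AFP}. A set is \emph{isoperimetric} if no set of the same volume has smaller perimeter. We speak of a \emph{single density} when $f=g$, and we call $K$ \emph{centred} if its barycentre is the origin. In particular, the unit ball of any norm is centred.

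This is an isoperimetric problem with double density in the sense of Pratelli and Saracco~\cite{PS}, whose perimeter density depends both on the point and on the normal. For such problems there are by now general results on existence and regularity, see for instance~\cite{BCM,MP,PS,PS2}. Much less is known about what the isoperimetric sets actually are. In our setting the obvious candidates are the \emph{Wulff shapes} $rK$, which are optimal when the densities are constant, and our aim is to understand when they remain so.

Let us first recall what happens for a single density when $K$ is the Euclidean ball. The sphere of radius $r$ about the origin is stable if and only if $(\log g)''(r)\geq 0$, and Brakke conjectured that the stability of all these spheres forces them to be optimal, see~\cite{RCBM}. This was known for $g(t)=e^{t^2}$ by a result of Borell~\cite{Bor}. Under stronger convexity assumptions, it was proved for large volumes by Kolesnikov and Zhdanov~\cite{KZ} and for small volumes by Figalli and Maggi~\cite{FM}. The conjecture was finally settled by Chambers~\cite{Cha}.

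\begin{thm}[Chambers]\label{chambers}
For every smooth, radial and log-convex single density on $\R^n$, with the Euclidean perimeter, all the balls centred at the origin are isoperimetric.
\end{thm}

We now turn to a general $K$. The reason behind Brakke's conjecture is still there. Indeed, for smooth data the second variation at $rK$ is $g(r)$ times the one for constant density, plus a term with the sign of $(\log g)''(r)$, so log-convexity again makes every Wulff shape stable. On the other hand, the proof of Theorem~\ref{chambers} starts with a spherical symmetrisation, which is no longer available. Wulff shapes are known to be optimal for certain perimeter densities when the volume is the Lebesgue measure~\cite{BF}, and for homogeneous densities with a concavity property in convex cones~\cite{CRoS}. To our knowledge, however, no anisotropic counterpart of Theorem~\ref{chambers}, or even of Borell's result, has been proved or disproved. It turns out that both are false, and that the right assumption belongs to the following scale.

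\begin{defin}\label{plog}
Let $p\geq 1$. A function $g:[0,\infty)\to(0,\infty)$ is \emph{$p$-log-convex} if $\log g(t)$ is a convex and non-decreasing function of $t^p$.
\end{defin}

The condition gets stronger as $p$ increases, and for $p=1$ it is the log-convexity of $x\mapsto g(\|x\|)$. The model example is $g(t)=e^{t^p}$. We can now state our two results.

\begin{mainthm}[Anisotropic log-convex density theorem]\label{A}
Let $K\subseteq\R^n$ be a centred convex body, and let $g$ be $p$-log-convex with
\[
p\geq 30\sqrt{n\log n}\,.
\]
Assume that $f=g$ or, more generally, that $f/g$ is non-increasing and $\inf f>0$. Then $rK$ is isoperimetric for every $r>0$. If $g(r)>g(0)$, it is the only isoperimetric set of its volume, up to negligible sets.
\end{mainthm}

\begin{mainthm}[Sharpness]\label{B}
Consider a single density $f=g$.
\begin{itemize}
\item[(i)] Let $g$ be $1$-log-convex, with $g(t)=e^t$ for large $t$. For every $n\geq 2$ there is a smooth, uniformly convex and centred body $K$, symmetric if $n\geq 3$, such that $rK$ fails to be isoperimetric for all large $r$.
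\item[(ii)] For every sufficiently large $n$ there is a smooth, uniformly convex and symmetric body $K$ such that, if $g(t)=e^{t^p}$ with $1\leq p\leq\frac13\sqrt{n\log n}$, then $rK$ fails to be isoperimetric for all small $r$.
\item[(iii)] For every $n\geq 2$ and $p\geq 1$ there is a non-centred body $K$ such that, if $g(t)=e^{t^p}$, then $rK$ fails to be isoperimetric for all small $r$.
\end{itemize}
\end{mainthm}

Let us add some remarks. Call $p_n$ the infimum of the exponents for which the conclusion of Theorem~\ref{A} holds in $\R^n$. For large $n$, the two theorems give
\[
\tfrac13\sqrt{n\log n}\leq p_n\leq 30\sqrt{n\log n}\,,
\]
and the same bounds hold if one only allows norms. This should be compared with the Euclidean exponent $1$. The gap cannot be detected by the second variation, since in~(i) and~(ii) all the Wulff shapes are stable. Notice also that Theorem~\ref{A} asks for no smoothness or symmetry of $K$, so it covers crystalline perimeters. The normalisation of the barycentre has no effect when $g$ is constant, but by~(iii) it cannot be dropped in general. We have not tried to optimise the constants $\frac13$ and $30$, and we leave open whether Theorem~\ref{chambers} extends to symmetric bodies in the plane, the only case not covered by~(i).

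The difficulty in Theorem~\ref{A} lies in the small and moderate volumes, for which a translate of $rK$ is almost as good as $rK$ itself. We estimate the perimeter of a competitor $E$ outside each Wulff shape $aK$ in two ways. Say that $r=1$. The Wulff inequality for $E\cup aK$ is exact for $E=K$, but it becomes too weak when $a-1$ exceeds a quantity of order $p/n$. The isoperimetric inequality outside the convex set $aK$ is good at any distance, but only by a margin $1/(n+1)$. We pass gradually from the first to the second. This is possible if the slope of $\log g$ grows by a power of $n$ in the meantime, that is, roughly, if $e^{p^2/n}$ is a power of $n$.

The paper is organised as follows. Section~\ref{sec:prelim} contains the two perimeter estimates, together with an existence result. In Section~\ref{sec:proof} we prove Theorem~\ref{A}, and in Section~\ref{sec:counter} we construct the examples of Theorem~\ref{B}.

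\section{Preliminary properties\label{sec:prelim}}

Replacing $K$ by a dilate only multiplies $\Phi$ and $\|\cdot\|$ by constants. Hence, in this section and in the next one we assume that $|K|=1$, where $|\cdot|$ is the Lebesgue measure. We also assume that $K$ is centred and that $g$ is non-decreasing and locally Lipschitz, and we set
\begin{align*}
\gamma=\frac1{n+1}\,, && \beta=\frac{n^2}{n+1}=n-1+\gamma\,.
\end{align*}
We will use two classical facts. The first is the Wulff inequality, see~\cite{FoM}: for any convex body $K'$ with support function $\Phi'$, and any set $E$ of finite measure and perimeter,
\begin{equation}\label{wulff}
\int_{\partial^*E}\Phi'(\nu)\,d\H^{n-1}\geq n|K'|^{\frac1n}|E|^{\frac{n-1}n}\,.
\end{equation}
Neither side changes if $K'$ is translated, so $K'$ need not contain the origin. The second is Gr\"unbaum's inequality~\cite{Gru}: since $K$ is centred, for every unit vector $\nu$ we have
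\begin{equation}\label{grunbaum}
\big|\{y\in K:\, y\cdot\nu\geq 0\}\big|\geq\Big(\frac n{n+1}\Big)^n=\Big(\frac\beta n\Big)^n\,.
\end{equation}

We start with an isoperimetric inequality outside convex sets. The sharp Euclidean version is due to Choe, Ghomi and Ritor\'e~\cite{CGR}. Sharp anisotropic versions were recently obtained in~\cite{CQZ} in the plane, and in~\cite{Cap} for norms in every dimension. Since we need bodies which are not symmetric, we include a proof, in the spirit of the cutting argument of Hadwiger and Ohmann~\cite{HO}.

\begin{lem}\label{lem:outside}
Let $C\subseteq\R^n$ be a non-empty compact convex set, and let $E$ have finite measure and perimeter. Then
\[
\int_{\partial^*E\setminus C}\Phi(\nu)\,d\H^{n-1}\geq\beta\,|E\setminus C|^{\frac{n-1}n}\,.
\]
\end{lem}
\begin{proof}
We can write $\R^n\setminus C$ as a countable union of open half-spaces $H_j=\{x\cdot\nu_j>s_j\}$, whose boundaries are distinct and meet $\partial^*E$ in $\H^{n-1}$-negligible sets. It is then enough to show that, for $U=H_1\cup\dots\cup H_N$ with $M:=|E\cap U|>0$,
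\begin{equation}\label{finiteunion}
\int_{\partial^*E\cap U}\Phi(\nu)\,d\H^{n-1}\geq\beta M^{\frac{n-1}n}\,.
\end{equation}
Let $E_j=(E\cap H_j)\setminus\bigcup_{i<j}H_i$. Discarding the half-spaces which add no mass, we may assume that $|E_j|>0$ for every $j$.

We now cut $K$ in the same directions and in the same order. Starting from $R_0=K$, we define
\begin{align*}
K_j=R_{j-1}\cap\{y\cdot\nu_j\geq c_j\}\,, && R_j=R_{j-1}\cap\{y\cdot\nu_j\leq c_j\}\,,
\end{align*}
where $c_j$ is chosen so that $|K_j|=(\beta/n)^n|E_j|/M$. This can be done with $c_j\geq 0$, because by~\eqref{grunbaum}
\[
\big|R_{j-1}\cap\{y\cdot\nu_j\geq 0\}\big|\geq\Big(\frac\beta n\Big)^n-\sum_{i<j}|K_i|\geq\Big(\frac\beta n\Big)^n\,\frac{|E_j|}M\,.
\]
Let $\Phi_j$ be the support function of the convex body $K_j$. By~\eqref{wulff},
\begin{equation}\label{sumwulff}
\sum_{j=1}^N\int_{\partial^*E_j}\Phi_j(\nu)\,d\H^{n-1}\geq n\sum_{j=1}^N|K_j|^{\frac1n}|E_j|^{\frac{n-1}n}=\beta M^{\frac{n-1}n}\,.
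\end{equation}
Almost every point of $\partial^*E\cap U$ is counted once in the left-hand side, with a weight $\Phi_j(\nu)\leq\Phi(\nu)$. Up to a negligible set, any other point counted there has density one for $E$, lies on exactly one hyperplane $\partial H_j$, and is outside $H_1\cup\dots\cup H_{j-1}$. At such a point $E_j$ contributes $\Phi_j(-\nu_j)\leq-c_j$. On the other side of the hyperplane there is either a set $E_i$ with $i>j$, which contributes $\Phi_i(\nu_j)\leq c_j$ since $K_i\subseteq R_j$, or none of the sets. As $c_j\geq 0$, the total contribution is non-positive in both cases, so~\eqref{sumwulff} implies~\eqref{finiteunion}.
\end{proof}

Given a set $E$ of finite perimeter with $0<|E|<\infty$, we call $\rho=|E|^{1/n}$, and for $a\geq 0$ we define
\begin{align*}
u(a)=|E\setminus aK|\,, && v(a)=|aK\setminus E|\,, && \Pi(a)=\int_{\partial^*E\setminus aK}\Phi(\nu)\,d\H^{n-1}\,.
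\end{align*}
The functions $u$ and $v$ are locally Lipschitz, and
\begin{equation}\label{union}
|E\cup aK|=\rho^n+v(a)=a^n+u(a)\,.
\end{equation}
Since $\nabla\|x\|=\nu/\Phi(\nu)$ on $\partial(aK)$, the coarea formula shows that, for almost every $a$, the numbers $-u'(a)$ and $v'(a)$ are the integrals of $\Phi(\nu)$ over $\partial(aK)\cap E$ and over $\partial(aK)\setminus E$ respectively. Finally, Fubini's theorem gives
\begin{align}\label{layer}
P_h(E)=g(0)\Pi(0)+\int_0^\infty g'\,\Pi\,da\,, && |E|_g=g(0)u(0)+\int_0^\infty g'u\,da\,.
\end{align}

\begin{lem}\label{lem:two}
With the above notation,
\begin{align}
\Pi(a)&\geq n\,|E\cup aK|^{\frac{n-1}n}-v'(a) &&\text{for almost every } a>0\,,\label{near}\\
\Pi(a)&\geq\beta\,u(a)^{\frac{n-1}n}\geq\frac\beta\rho\,u(a) &&\text{for every } a\geq 0\,.\label{far}
\end{align}
Moreover,
\begin{equation}\label{cheeger}
P_h(E)\geq\frac\beta\rho\,|E|_g\,.
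\end{equation}
\end{lem}
\begin{proof}
For almost every $a$, the integral of $\Phi(\nu)$ over $\partial^*(E\cup aK)$ equals $\Pi(a)+v'(a)$, so~\eqref{near} is the Wulff inequality for $E\cup aK$. Estimate~\eqref{far} follows from Lemma~\ref{lem:outside} and from $u\leq\rho^n$. Inserting it in~\eqref{layer} we get~\eqref{cheeger}.
\end{proof}

The last lemma is not needed for Theorem~\ref{A}. It ensures that in the examples~(i) and~(ii) of Theorem~\ref{B} isoperimetric sets do exist, so that what fails there is their symmetry. For the Euclidean perimeter it is contained in~\cite{MP}.

\begin{lem}\label{lem:exist}
If $f=g$ is unbounded, then every volume is attained by an isoperimetric set.
\end{lem}
\begin{proof}
Let $|E|_g<\infty$ and $P_h(E)\leq M$. By~\eqref{far} we have $\beta g(a)u(a)^{\frac{n-1}n}\leq M$, so $u(a)\to 0$ as $a\to\infty$, uniformly in $E$. Again by~\eqref{far},
\[
|E\setminus aK|_g=g(a)u(a)+\int_a^\infty g'u\leq\frac{u(a)^{\frac1n}}\beta\bigg(g(a)\Pi(a)+\int_a^\infty g'\,\Pi\bigg)\leq\frac M\beta\,u(a)^{\frac1n}\,.
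\]
Thus a minimising sequence loses no volume at infinity. It has a subsequence converging in $L^1_{\rm loc}$, and the limit is isoperimetric because $P_h$ is lower semicontinuous, $h$ being continuous, and convex in $\nu$.
\end{proof}

\section{Optimality of the Wulff shapes\label{sec:proof}}

In this section we prove Theorem~\ref{A}. Since Definition~\ref{plog} is monotone in $p$, we can fix
\begin{align*}
L=\sqrt{n\log n}\,, && p=30L\,.
\end{align*}
We will often use that $1.1\leq L\leq 2n/3$ and $n\leq 3L^2/2$. The core of the argument concerns a single density and the radius $r=1$. More precisely, let $g=e^\psi$, where $\psi$ is locally Lipschitz and, for some $m\geq 0$ and almost every $t$,
\begin{align}\label{slope}
\psi(1)=0\,, && 0\leq\psi'(t)\leq mt^{p-1}\ \text{ if } t<1\,, && \psi'(t)\geq mt^{p-1}\ \text{ if } t>1\,.
\end{align}
Then $P_h(K)=n$. We distinguish two cases, according to the slope $m$.

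\begin{prop}\label{prop:steep}
Assume~\eqref{slope} with $m\geq 2L$. If $|E|_g=|K|_g$ and $|E\triangle K|>0$, then $P_h(E)>n$.
\end{prop}

\begin{prop}\label{prop:flat}
Assume~\eqref{slope} with $0\leq m<2L$. If $|E|_g=|K|_g$, then $P_h(E)\geq n$, and the inequality is strict when $m>0$ and $|E\triangle K|>0$.
\end{prop}

Before proving these two facts, we check that they give the theorem.

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $f=g$. After a dilation of $\R^n$ and a multiplication of $g$ by a constant, we have $r=1$ and $g(1)=1$. Let $m$ be the left derivative of $\psi=\log g$ at $1$. Since $\psi'(t)/t^{p-1}$ is non-negative and non-decreasing, \eqref{slope} holds, and $m>0$ if $g(1)>g(0)$. The claim then follows from Propositions~\ref{prop:steep} and~\ref{prop:flat}.

In the general case, take $E$ with $|E|_f=|rK|_f$ and $P_h(E)<\infty$. We have $|E|<\infty$ because $\inf f>0$, hence $|E|_g<\infty$ by~\eqref{cheeger}. As $g/f$ is non-decreasing,
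\[
|E|_g-|rK|_g=|E\setminus rK|_g-|rK\setminus E|_g\geq\frac{g(r)}{f(r)}\Big(|E\setminus rK|_f-|rK\setminus E|_f\Big)=0\,.
\]
Therefore $|E|_g=|r'K|_g$ for some $r'\geq r$, and the first part gives
\[
P_h(E)\geq P_h(r'K)=ng(r')(r')^{n-1}\geq ng(r)r^{n-1}=P_h(rK)\,.
\]
Equality forces $r'=r$, and then also $|E\triangle rK|=0$ if $g(r)>g(0)$.
\end{proof}

The next two subsections contain the proofs of the propositions. In both we may assume that $P_h(E)<\infty$. A function of one variable which is integrated over a subset of $\R^n$ is always understood to be evaluated at $\|x\|$.

\subsection{The case of a large slope}

Here one vector field is enough. The idea is the same used for large Euclidean balls in~\cite{KZ}.

\begin{proof}[Proof of Proposition~\ref{prop:steep}]
Set $t_0=p/(p+1)$ and $\lambda=n-1+m$, and consider the locally Lipschitz field
\[
X(x)=g(\|x\|)\,\frac x{\max\{\|x\|,t_0\}}\,.
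\]
We have $X(x)\cdot\nu\leq h(x,\nu)$ for every $\nu$, with equality for the outer normal to $aK$ when $a=\|x\|\geq t_0$. Moreover $\operatorname{div}X=gG$, where
\begin{align*}
G(t)=\frac{n+t\psi'(t)}{t_0}\ \text{ if } t<t_0\,, && G(t)=\frac{n-1}t+\psi'(t)\ \text{ if } t>t_0\,.
\end{align*}
Observe that $t_0^{p-1}\leq 1/2$ and that $2+2n/p\leq 2+L/10<m$. Hence, for $t<t_0$,
\begin{equation}\label{core}
G(t)\leq\frac n{t_0}+mt_0^{p-1}\leq n+\frac np+\frac m2<\lambda\,.
\end{equation}
The convex function $t\mapsto(n-1)/t+mt^{p-1}$ is smaller than $\lambda$ at $t_0$ by~\eqref{core}, and equals $\lambda$ at $1$. So it is smaller than $\lambda$ in $(t_0,1)$ and larger in $(1,\infty)$. By~\eqref{slope}, we conclude that $G<\lambda$ almost everywhere in $(0,1)$ and $G>\lambda$ almost everywhere in $(1,\infty)$.

For almost every $R>1$, the divergence theorem gives
\[
\int_{E\cap RK}gG\,dx\leq P_h(E)-g(R)u'(R)\,.
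\]
The last term tends to $0$ along a sequence $R\to\infty$, since $-\int_0^\infty gu'=|E|_g<\infty$. As $\int_KgG\,dx=n$ and $|E|_g=|K|_g$, we obtain
\[
P_h(E)-n\geq\int_Eg(G-\lambda)\,dx-\int_Kg(G-\lambda)\,dx=\int_{E\triangle K}g\,|G-\lambda|\,dx>0\,.\qedhere
\]
\end{proof}

\subsection{The case of a small slope}

We first reduce the problem to an inequality in one variable. In the next lemma the ratio $w(a)/g'(a)$, which we are free to choose, is the weight given to~\eqref{near} at the level $a>1$. The remaining weight goes to~\eqref{far}.

\begin{lem}\label{lem:reduction}
Assume~\eqref{slope}, and let $w:[1,\infty)\to\R$ be a continuous function with $0\leq w\leq g'$ almost everywhere. Set $k(a)=n+m-(n-2)/a$ and
\begin{equation}\label{defJ}
J(t)=\begin{cases}
mg(t)-g'(t)-(m+2)\big(1-g(t)\big) & \text{if } t<1\,,\\[3pt]
\displaystyle w(t)-mg(t)+\int_1^t\big(\gamma g'-kw\big)\,da & \text{if } t\geq 1\,.
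\end{cases}
\end{equation}
Then, for every set $E$ with $|E|_g=|K|_g$, either $P_h(E)>n$ or
\begin{equation}\label{deficit}
P_h(E)-n\geq\int_{E\triangle K}J\,dx\,.
\end{equation}
\end{lem}
\begin{proof}
We suppose that $P_h(E)\leq n$, and we prove~\eqref{deficit} in three steps.

\step{1}{The Lebesgue measure of $E$.}
The volume constraint reads
\begin{equation}\label{constraint}
\int_{K\setminus E}g\,dx=\int_{E\setminus K}g\,dx\,.
\end{equation}
Since $g\leq 1$ in $K$ and $g\geq 1$ outside, it implies
\begin{equation}\label{defD}
D:=1-\rho^n=|K\setminus E|-|E\setminus K|=\int_{E\triangle K}|g-1|\,dx\geq 0\,.
\end{equation}
By~\eqref{slope} we have $g(t)\geq t^m$ for $t\leq 1$, so $|K|_g\geq n/(n+m)$. Recalling~\eqref{cheeger} and that $P_h(E)\leq n$, we arrive at
\begin{align}\label{rho}
\rho\leq 1\,, && \frac{n-1}\rho\leq\frac\beta\rho\leq n+m\,.
\end{align}

\step{2}{The levels $a<1$.}
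The function $s\mapsto ns^{\frac{n-1}n}$ has derivative at most $(n-1)/\rho$ on $[\rho^n,1]$, and at least $(n-1)2^{-1/n}\geq n-2$ on $(0,2]$. Hence~\eqref{wulff} gives
\[
\Pi(0)\geq n\rho^{n-1}\geq n-\frac{n-1}\rho\,D\,,
\]
while~\eqref{near} and~\eqref{union} give, for almost every $a<1$,
\[
\Pi(a)\geq n-\frac{n-1}\rho\,D+(n-2)v(a)-v'(a)\,.
\]
We multiply the first estimate by $g(0)$, and we integrate the second one against $g'$. Since $g(1)=1$, the sum is
\begin{equation}\label{inner}
g(0)\Pi(0)+\int_0^1g'\,\Pi\,da\geq n-\frac{n-1}\rho\,D+\int_{K\setminus E}\Big((n-2)(1-g)-g'\Big)\,dx\,.
\end{equation}

\step{3}{The levels $a>1$, and conclusion.}
For $a>1$ we have $u(a)\leq 1\leq a^n$, and the derivative of $s\mapsto ns^{\frac{n-1}n}$ is at least $(n-2)/a$ on $(0,2a^n]$. Moreover $v'(a)=na^{n-1}+u'(a)$ by~\eqref{union}. Thus~\eqref{near} yields $\Pi(a)\geq(n-2)u(a)/a-u'(a)$. Combining this with~\eqref{far}, for almost every $a>1$ we get
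\[
g'\,\Pi\geq w\,\Big(\frac{n-2}a\,u-u'\Big)+(g'-w)\,\frac\beta\rho\,u\,.
\]
All the terms are non-negative, so by Fubini's theorem
\begin{equation}\label{outer}
\int_1^\infty g'\,\Pi\,da\geq\int_{E\setminus K}\bigg(w(\|x\|)+\int_1^{\|x\|}\Big(\frac{n-2}a\,w+\frac\beta\rho\,(g'-w)\Big)\,da\bigg)\,dx\,.
\end{equation}
We now add~\eqref{inner} and~\eqref{outer}, we write $D$ as in~\eqref{defD}, and we also add the quantity $m\big(\int_{K\setminus E}g-\int_{E\setminus K}g\big)$, which vanishes by~\eqref{constraint}. In view of~\eqref{layer}, this bounds $P_h(E)-n$ from below by an integral over $E\triangle K$. On $K\setminus E$ the integrand is
\[
mg-g'-\Big(\frac{n-1}\rho-n+2\Big)(1-g)\,.
\]
On $E\setminus K$, since $\beta-(n-1)=\gamma$, it is
\[
w-mg+\int_1^{\|x\|}\bigg(\frac\gamma\rho\,g'-\Big(\frac\beta\rho-\frac{n-2}a\Big)w\bigg)\,da\,.
\]
By~\eqref{rho}, both expressions are at least $J$, and~\eqref{deficit} follows.
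\end{proof}

It remains to choose $w$ so that $J$ has the right sign.

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By Lemma~\ref{lem:reduction}, we only have to find an admissible $w$ for which $J\geq 0$ almost everywhere, with strict inequality if $m>0$.

\step{1}{The sign of $J$ in $(0,1)$.}
Let $t<1$. By~\eqref{slope} we have $mg-g'\geq mg(1-t^{p-1})$, and
\[
0\leq-\psi(t)\leq m\,\frac{1-t^p}p\leq m\,\frac{1-t^{p-1}}{p-1}\leq 1\,.
\]
In particular $1-g=g(e^{-\psi}-1)\leq-2g\psi$. Since $m+2\leq 4L$ and $p-1\geq 29L$, we deduce
\[
J(t)\geq mg(t)\big(1-t^{p-1}\big)\Big(1-\frac{2(m+2)}{p-1}\Big)\geq\frac m2\,g(t)\big(1-t^{p-1}\big)\,.
\]

\step{2}{The form of $w$.}
For $t\geq 1$ we call $\mu(t)=mt^{p-1}$ and we take $w=g\mu\chi$, where $\chi:[1,\infty)\to[0,1]$ is a Lipschitz function with $\chi(1)=1$. This $w$ is admissible because $\mu\leq\psi'$. The function $J$ is locally Lipschitz in $[1,\infty)$, it vanishes at $1$, and
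\begin{equation}\label{Jprime}
\frac{J'}g=\mu\chi'+\mu\chi\Big(\frac{p-1}t-k\Big)+\psi'\big(\mu\chi-m+\gamma\big)\,.
\end{equation}
So it suffices to make $J'$ non-negative, and positive if $m>0$. Let $\delta=\sqrt{(\log n)/n}$, so that $\delta\leq 1$, $n\delta=L$ and $L\delta=\log n$. In $[1,1+\delta]$ we have $k\leq m+2+n\delta\leq 5L$ and $(p-1)/t\geq 14L$, hence
\begin{equation}\label{window}
\frac{p-1}t-k(t)\geq 9L\qquad\text{for } 1\leq t\leq 1+\delta\,.
\end{equation}

\step{3}{The case $m\geq\gamma/2$.}
We choose $\chi\equiv 1$. Since $\psi'\geq\mu\geq m$, from~\eqref{Jprime} we get
\[
J'\geq g\mu\Big(\frac{p-1}t-k+\mu-m\Big)\,.
\]
This is positive in $[1,1+\delta]$ by~\eqref{window}. It is positive also for $t>1+\delta$. Indeed, as $1+\delta\geq 2^\delta$, for such $t$ we have
\[
\mu(t)\geq\frac\gamma2\,2^{29L\delta}\geq\frac{n^{20}}{2(n+1)}>5n\geq n+2m\geq k(t)+m\,.
\]

\step{4}{The case $m<\gamma/2$.}
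This time we call $\eta=\gamma/(12L)$ and we choose
\[
\chi(t)=\Big((1+\eta)\,e^{-6L(t-1)}-\eta\Big)^+\,.
\]
Since $1+1/\eta\leq 1+8n(n+1)\leq n^6=e^{6L\delta}$, the function $\chi$ vanishes for $t\geq 1+\delta$. The last term of~\eqref{Jprime} is at least $\mu\gamma/2$. Where $\chi>0$ we have $\chi'=-6L\chi-\gamma/2$, so~\eqref{window} gives
\[
J'\geq g\mu\Big(\chi'+9L\chi+\frac\gamma2\Big)=3L\,g\mu\chi\,.
\]
Almost everywhere on the half-line where $\chi=0$, we simply have $J'\geq g\mu\gamma/2$. Both bounds are non-negative, and they are positive if $m>0$. This completes the proof.
\end{proof}

\section{Counterexamples\label{sec:counter}}

We now prove Theorem~\ref{B}, so throughout this section $f=g$. In all three examples the set which beats $rK$ is a translated Wulff shape. We denote by $\langle F\rangle$ the average over $K$ of a function $F$.

It will be convenient to compute with non-smooth bodies and to regularise afterwards. If convex bodies converge to $K$ in the Hausdorff distance, then their gauges converge locally uniformly, and the gradients of the gauges converge almost everywhere and boundedly. Therefore the averages appearing in Lemmas~\ref{lem:large} and~\ref{lem:small} depend continuously on the body. Moreover, a centred or symmetric body can be approximated by smooth, uniformly convex bodies with the same property.

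\subsection{Large volumes}

\begin{lem}\label{lem:large}
Let $K$ be smooth, and let $g$ be as in Theorem~\ref{B}\,(i). Assume that, for some $z\in\R^n$, the function $\varphi(y)=z\cdot\nabla\|y\|$ satisfies
\begin{equation}\label{moments}
\langle\varphi^3\rangle\neq 0\qquad\text{or}\qquad\langle\varphi^4\rangle>3\langle\varphi^2\rangle^2\,.
\end{equation}
Then $rK$ fails to be isoperimetric for all large $r$.
\end{lem}
\begin{proof}
We may assume that $|K|=1$. Let $\Lambda(\tau)=\log\langle e^{\tau\varphi}\rangle$. By the divergence theorem $\langle\varphi\rangle=\int_{\partial K}z\cdot\nu\,d\H^{n-1}=0$, so that
\[
\frac{\tau\Lambda'(\tau)}2-\Lambda(\tau)=\frac{\langle\varphi^3\rangle}{12}\,\tau^3+\frac{\langle\varphi^4\rangle-3\langle\varphi^2\rangle^2}{24}\,\tau^4+O(\tau^5)\,.
\]
By~\eqref{moments}, this is positive for some small $\tau\in\R$. Replacing $z$ by $\tau z$, we can then assume that
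\begin{equation}\label{gain}
\Lambda'(1)>2\Lambda(1)\,.
\end{equation}

\step{1}{The perimeter of $z+RK$.}
Let $\sigma$ be the probability measure on $\partial K$ given by $d\sigma=\Phi(\nu)\,d\H^{n-1}/n$, so that
\[
\int_KF\,dy=n\int_0^1\int_{\partial K}F(ty)\,d\sigma(y)\,t^{n-1}\,dt\,.
\]
The functions $\varphi$ and $\kappa=z\cdot\nabla\varphi$ are homogeneous of degree $0$ and $-1$. Hence $\int e^\varphi\,d\sigma=e^{\Lambda(1)}$, and the divergence theorem for the bounded field $e^\varphi z$ gives
\[
\frac n{n-1}\int\kappa e^\varphi\,d\sigma=\int_K\kappa e^\varphi\,dy=\int_{\partial K}e^\varphi z\cdot\nu\,d\H^{n-1}=n\int\varphi e^\varphi\,d\sigma=n\Lambda'(1)e^{\Lambda(1)}\,.
\]
Call $P(R)=P_h(z+RK)=nR^{n-1}\int g(\|z+Ry\|)\,d\sigma(y)$. By Taylor's formula, for a smooth function $c$ and uniformly for $y\in\partial K$,
\[
\|z+Ry\|=R+\varphi(y)+\frac{\kappa(y)}{2R}+\frac{c(y)}{R^2}+O(R^{-3})\,.
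\]
Consequently, with $A=(n-1)\Lambda'(1)/2$ and some constant $B$,
\begin{equation}\label{logP}
\log P(R)=\log n+\Lambda(1)+R+(n-1)\log R+\frac AR+\frac B{R^2}+O(R^{-3})\,.
\end{equation}

\step{2}{Comparison with the centred Wulff shape.}
The volume of $z+RK$ is $V(R)=\int_0^RP(R-s)\,ds$. For $0\leq s\leq\sqrt R$, from~\eqref{logP} we get
\[
\frac{P(R-s)}{P(R)}=e^{-s}\bigg(1-\frac{(n-1)s}R+\frac{2As+(n-1)(n-2)s^2}{2R^2}+O\Big(\frac{(1+s)^6}{R^3}\Big)\bigg)\,,
\]
and for $\sqrt R\leq s\leq R$ the same ratio is $O(e^{-s})$. An integration gives
\begin{equation}\label{ratio}
\frac{V(R)}{P(R)}=1-\frac{n-1}R+\frac{A+(n-1)(n-2)}{R^2}+O(R^{-3})\,.
\end{equation}
Formulas~\eqref{logP} and~\eqref{ratio} also apply to the centred shapes, with $0$ in place of $\Lambda(1)$, $A$ and $B$. Thus, if $r$ is defined by $|rK|_g=V(R)$, we have $r=R+\Lambda(1)+o(1)$, and then
\[
\frac{V(R)}{P(R)}-\frac{V(R)}{P_h(rK)}=\frac{A-(n-1)\Lambda(1)+o(1)}{R^2}\,.
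\]
By~\eqref{gain} this is positive for large $R$, that is, $P(R)<P_h(rK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\,(i)]
Condition~\eqref{moments} is open, so it is enough to verify it for a polytope. If $n=2$, let $\|y\|=\max_jy\cdot a_j$, where $a_1,\,a_2,\,a_3$ are unit vectors with sum zero, and let $z=a_1$. Then $K$ is a centred triangle, and $\varphi$ takes the values $1,\,-\frac12,\,-\frac12$ on three parts of equal area. Hence $\langle\varphi^3\rangle=\frac14$.

If $n\geq 3$, let $z=e_1$ and
\[
\|y\|=\max\Big\{|y_1|,\ \frac{|y_1|}{10}+|y_2|,\ |y_3|,\ \dots,\ |y_n|\Big\}\,.
\]
Then $K$ is the product of a cube and a hexagon of area $19/5$, in which the two triangles joining the origin to the sides $|y_1|=1$ have total area $9/5$. The maximum is attained by one of the first two terms on a fraction $2/n$ of $K$. Therefore $|\varphi|=1$ on a fraction $18/(19n)$ of $K$, $|\varphi|=1/10$ on a fraction $20/(19n)$, and $\varphi=0$ on the rest. It follows that
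\[
\frac{\langle\varphi^4\rangle}{\langle\varphi^2\rangle^2}>\frac{18\cdot 19}{(18.2)^2}\,n>n\geq 3\,.\qedhere
\]
\end{proof}

For the cube and $z=e_1$ the last ratio equals $n$. So, if $n\geq 4$, one can also take the $\ell^q$ norm, with $q$ a large even integer.

\subsection{Small volumes}

\begin{lem}\label{lem:small}
Let $g(t)=e^{t^p}$ with $p\geq 1$. For $z\in\R^n$, set $N(y)=\|z+y\|^p$ and $\Psi(z)=\langle N+y\cdot\nabla N\rangle$. If
\begin{equation}\label{crit}
\frac{\Psi(z)}{p+1}<\frac n{n+p}
\end{equation}
for some $z$, then $rK$ fails to be isoperimetric for all small $r$.
\end{lem}
\begin{proof}
Let $E=s(z+K)$ and $\eps=s^p$. Since $\Phi(\nu)=y\cdot\nu$ on $\partial K$, the divergence theorem gives
\begin{align*}
|E|_g=s^n|K|\,\langle e^{\eps N}\rangle\,, && P_h(E)=s^{n-1}|K|\,\big\langle(n+\eps\,y\cdot\nabla N)\,e^{\eps N}\big\rangle\,.
\end{align*}
Hence, as $s\to 0$,
\[
P_h(E)=|K|^{\frac1n}\,|E|_g^{\frac{n-1}n}\,\big(n+\eps\Psi(z)+O(\eps^2)\big)\,.
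\]
If $|rK|_g=|E|_g$, then $r^p=\eps+O(\eps^2)$, so the same expansion holds for $P_h(rK)$ with $\Psi(0)$ in place of $\Psi(z)$. As $\Psi(0)=(p+1)n/(n+p)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\,(ii)]
We write again $L=\sqrt{n\log n}$, and we let $1\leq p\leq L/3$. All the errors $o(1)$ refer to $n\to\infty$ and are uniform in $p$. Our body is a double cone with both tips cut off. Namely, for $y=(y_1,y')\in\R\times\R^{n-1}$ we set
\begin{align*}
\|y\|=\max\Big\{|y_1|+|y'|,\ \frac{|y_1|}\alpha\Big\}\,, && \alpha=\frac{2L}{3n}\,.
\end{align*}
The sections of $K$ orthogonal to $e_1$ have measure proportional to $(1-|y_1|)^{n-1}$ for $|y_1|\leq\alpha$. So, for every $t\geq 0$,
\begin{equation}\label{tail}
\big|\{y\in K:\, n|y_1|\geq t\}\big|\leq e^{-t}\,|K|\,.
\end{equation}
We move $K$ along its axis until its equator has just crossed one of the two flat faces. More precisely, we take $z=\tau e_1$, where
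\begin{align*}
\ell=p\alpha+3\,, && \tau=\frac{\alpha+\ell/n}{1-\alpha}\,, && \theta=\frac p{n\alpha}\,.
\end{align*}
Notice that $\tau-\ell/n=\alpha(1+\tau)$, that $\theta\leq\frac12$ and $p\alpha\leq\frac29\log n$, and that $p\tau=p\alpha+o(1)$.

For every $y\in K$ we have $\tau+y_1>0$ and $|\tau+y_1|+|y'|\leq 1+\tau$. If $ny_1>-\ell$, then
\[
\|z+y\|=\frac{\tau+y_1}\alpha=1+\tau+\frac{\ell+ny_1}{n\alpha}>1+\tau\,,
\]
and therefore
\[
N+y\cdot\nabla N\leq N\Big(1+\frac{p|y_1|}\alpha\Big)\leq e^{p\tau+\theta\ell}\,e^{\theta n|y_1|}\big(1+\theta n|y_1|\big)\,.
\]
If instead $ny_1\leq-\ell$, then $\|z+y\|\leq 1+\tau$. The derivative of the norm in the direction $y$ is at most $\|y\|\leq 1$, so in this case $N+y\cdot\nabla N\leq(p+1)e^{p\tau}$. By~\eqref{tail}, the average of the increasing function $e^{\theta t}(1+\theta t)$ of $t=n|y_1|$ is at most $\int_0^\infty e^{\theta t}(1+\theta t)e^{-t}\,dt=(1-\theta)^{-2}$. Using~\eqref{tail} also for the second case, we find
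\[
\frac{\Psi(z)}{p+1}\leq e^{p\tau}\bigg(\frac{e^{\theta\ell}}{(p+1)(1-\theta)^2}+e^{-\ell}\bigg)=\big(1+o(1)\big)\bigg(\frac{e^{(1+\theta)p\alpha+3\theta}}{(p+1)(1-\theta)^2}+e^{-3}\bigg)\,.
\]
If $p\leq n^{2/5}$, then $p\alpha$ and $\theta$ are $o(1)$, and the last fraction is at most $\frac12+o(1)$. If $p>n^{2/5}$, that fraction is at most $4e^{3/2}\,n^{1/3-2/5}=o(1)$. In both cases
\[
\frac{\Psi(z)}{p+1}\leq\frac12+e^{-3}+o(1)\,,\qquad\text{while}\qquad\frac n{n+p}=1-o(1)\,.
\]
Thus, for large $n$, \eqref{crit} holds for every $p\in[1,L/3]$. This interval is compact and $z$ depends continuously on $p$, so the same is true for a single smooth, uniformly convex and symmetric body close to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\,(iii)]
For a small $\eps>0$, consider the truncated cone $K_\eps$ with gauge
\[
\|y\|=\max\Big\{y_1,\ \frac{|y'|-y_1}\eps,\ -\frac{y_1}{\eps^2}\Big\}\,,
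\]
and let $z=-e_1$. As $\eps\to 0$, the body $K_\eps$ tends to the cone $\{|y'|\leq y_1\leq 1\}$. The convex functions $\eps^2\|z+y\|$ are uniformly Lipschitz and tend to $(1-y_1)^+$, together with their gradients almost everywhere. An integration by parts then shows that
\[
\eps^{2p}\,\Psi(z)\longrightarrow n\int_0^1\Big((1-s)^p-ps(1-s)^{p-1}\Big)s^{n-1}\,ds=n(1-n)\int_0^1(1-s)^ps^{n-1}\,ds<0\,.
\]
Hence $\Psi(z)<0$ for small $\eps$, and Lemma~\ref{lem:small} applies.
\end{proof}

\end{document}
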